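\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\dn}{\partial_{\mathbf n}}
\DeclareMathOperator{\supp}{supp}

\title[A necessary and sufficient intermediate sum condition]{A necessary and sufficient intermediate sum condition for global existence in reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
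We characterize the mass controlled reaction networks whose reaction-diffusion systems have global strong solutions for all diffusion coefficients and all bounded rate coefficients. In every dimension, they are exactly the networks satisfying an iterated form of the \emph{intermediate sum condition}, which can be checked by linear programming. If the condition holds, solutions are global, and under mass dissipation they are bounded uniformly in time. If it fails, suitable continuous rate coefficients produce blow-up from constant initial data, on any smooth domain, as soon as the diffusion coefficients are far enough apart, in whatever order. Thus the triangular structure, long used as a sufficient condition, is also necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Fix a smooth bounded domain $\Omega\subset\R^n$, $n\ge1$, and a set of species $I=\{1,\dots,m\}$. We ask which structure of the reactions guarantees global existence, whatever the diffusion coefficients $d_i>0$, for the system
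\begin{equation}\label{sys}
\begin{cases}
\partial_tu_i-d_i\Delta u_i=f_i(x,t,u), & x\in\Omega,\ t>0,\\
\dn u_i=0, & x\in\partial\Omega,\ t>0,\\
u_i(x,0)=u_{i,0}(x), & x\in\Omega,
\end{cases}
\qquad i\in I,
\end{equation}
with bounded nonnegative initial data. The answer depends on the dimension only through
\[
\kappa=1\quad\text{if } n\ge2,\qquad \kappa=2\quad\text{if } n=1.
\]
For $v\in[0,\infty)^m$ and $S\subset I$ we put $|v|_S=\sum_{i\in S}v_i$ and $|v|=|v|_I$.

Some species may be known to diffuse at the same rate. We record this by an equivalence relation $\sim$ on $I$, and call $d=(d_i)$ \emph{compatible} if $d_i=d_l$ whenever $i\sim l$. If $\sim$ is equality, every $d$ is compatible.

\begin{definition}[Triangular schemes]
A \emph{triangular scheme} on $Z\subset I$ consists of a total order $\prec$ on $Z$, initial segments $\emptyset=Z_0\subsetneq Z_1\subsetneq\dots\subsetneq Z_J=Z$, and vectors $a^i\in[0,\infty)^m$, $i\in Z$, such that
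\[
a^i_i>0,\qquad \supp a^i\subset\{l\in Z_j:\ l\prec i\ \text{ or }\ l\sim i\}\qquad\text{for } i\in Z_j\setminus Z_{j-1}.
\]
The sets $Z_j\setminus Z_{j-1}$ are called its \emph{blocks}.
\end{definition}

The following conditions are understood uniformly in $(x,t)$ and for $u\in[0,\infty)^m$.
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item\label{A1} $f$ is measurable, $f(\cdot,\cdot,0)$ is bounded, and $f$ is locally Lipschitz in $u$.
\item\label{A2} $f_i\ge0$ when $u_i=0$.
\item\label{A3} There are $K\ge0$ and nonnegative convex functions $h_i\in C[0,\infty)\cap C^2(0,\infty)$, each with a positive derivative at some point, such that
\[
\sum_ih_i'(u_i)f_i\le K\Big(1+\sum_ih_i(u_i)\Big)\qquad\text{for } u\in(0,\infty)^m.
\]
\item\label{A4} The vector $d$ is compatible, and there are $C,\mu\ge1$ and a triangular scheme on $I$ such that
\begin{equation}\label{iis}
a^i\cdot f\le C\,(1+|u|_{Z_{j-1}})^{\mu}\,(1+|u|_{Z_j})\,(1+|u|)^{\kappa}\qquad\text{for } i\in Z_j\setminus Z_{j-1}.
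\end{equation}
\item\label{A5} $f_i\le C(1+|u|)^\mu$ for some $C,\mu\ge1$.
\end{enumerate}

Apart from the dependence on $(x,t)$, conditions \eqref{A1}--\eqref{A3} and \eqref{A5} are those of Morgan and Tang \cite{MT}. If $\sim$ is equality and there is one block, the $a^i$ are the rows of a lower triangular matrix, and \eqref{A4} is their intermediate sum condition of order $\kappa+1$. In general, \eqref{A4} iterates that condition: the species of earlier blocks may occur to any power.

\medskip
We are mainly interested in \emph{networks}. A network is a finite family of reactions $r$, each with a reactant vector $y_r\in\mathbb N_0^m$ and a reaction vector $\nu_r\in\R^m$, where $y_{r,i}\ge1$ if $\nu_{r,i}<0$. It generates the nonlinearities
\begin{equation}\label{net}
f(x,t,u)=\sum_rk_r(x,t)\,u^{y_r}\nu_r,\qquad u^{y}=\prod_iu_i^{y_i}.
\end{equation}
The rate coefficients $k_r$ are \emph{admissible} if they are nonnegative, measurable and bounded. A chemical reaction $y\to y'$ has $\nu=y'-y$, and a reversible reaction counts as two reactions. Every polynomial $f(u)$ satisfying \eqref{A2} has the form \eqref{net} with $k_r=1$. The network is \emph{mass controlled} if
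\begin{equation}\label{M}
\text{there is } b\in(0,\infty)^m \text{ with } b\cdot\nu_r\le0 \text{ whenever } |y_r|\ge2.
\end{equation}
Then \eqref{A1}--\eqref{A3} and \eqref{A5} hold for all admissible coefficients, with $h_i(z)=b_iz$. If $b\cdot\nu_r\le0$ for every $r$, one can take $K=0$.

\medskip
The earlier results closest to ours are the following; see \cite{Pie} for a survey.
\begin{itemize}
\item Triangular structures go back to Hollis, Martin and Pierre \cite{HMP} and to Morgan \cite{Mor}. Intermediate sums of order one give global existence in all dimensions.
\item If every $f_i$ is at most quadratic, global existence holds in all dimensions. See \cite{Kan,CGV,Sou}, and \cite{FMT} for the result under mass control alone.
\item Quadratic intermediate sums were treated for $n=2$, with uniform-in-time bounds, in \cite{MT}. Bouton, Desvillettes and Dietert \cite{BDD} reached $n\le4$ under mass dissipation.
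\item For $n=1$, cubic intermediate sums suffice \cite{STY,YKSTZ}.
\item Pierre and Schmitt \cite{PS97,PS23} constructed mass dissipating systems of two equations that blow up, with any superquadratic growth if the dimension is large.
\end{itemize}
These works give sufficient conditions on one side and particular counterexamples on the other. They do not tell whether a given network without triangular structure can blow up, or whether some other algebraic structure would serve as well. We answer this for all mass controlled networks, by means of two complementary notions.

\begin{definition}[Condition (IS) and cascades]\label{def:IS}
\hfill
\begin{enumerate}[label=(\roman*)]
\item A network satisfies (IS) if there is a triangular scheme on $I$ such that, for $i\in Z_j\setminus Z_{j-1}$,
\begin{equation}\label{IS}
a^i\cdot\nu_r\le0\quad\text{whenever}\quad |y_r|_{I\setminus Z_{j-1}}\ge\kappa+2\quad\text{or}\quad |y_r|_{I\setminus Z_j}\ge\kappa+1.
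\end{equation}
\item Let $N_1,\dots,N_L$, $L\ge1$, be disjoint nonempty subsets of $I$ with union $N$. Write $N_{<\ell}=N_1\cup\dots\cup N_{\ell-1}$ and $N_{\le\ell}=N_{<\ell}\cup N_\ell$. A reaction is \emph{$\ell$-fast} if
\[
|y_r|_N\ge\kappa+2\quad\text{or}\quad |y_r|_{N_{<\ell}}\ge\kappa+1.
\]
The sets form a \emph{cascade} if, for each $\ell$ and each equivalence class $D$ meeting $N_\ell$, some nonnegative combination $F$ of the vectors $\nu_r$ of $\ell$-fast reactions satisfies
\begin{equation}\label{casc}
F_i\ge1\quad\text{for } i\in N_\ell\cap D,\qquad F_i\ge0\quad\text{for } i\notin N_{\le\ell}.
\end{equation}
\end{enumerate}
\end{definition}

In a cascade, each species can be produced by fast reactions at the sole expense of species of the same or earlier levels. Our main result shows that this is the only obstruction to global existence.

\begin{theorem}[Characterization of global existence]\label{thm:main}
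For a mass controlled network, the following are equivalent.
\begin{enumerate}[label=\upshape(\alph*)]
\item For all compatible $d$, all admissible coefficients and all bounded nonnegative initial data, the strong solution of \eqref{sys}, \eqref{net} is global.
\item The network satisfies {\upshape(IS)}.
\item The network has no cascade.
\end{enumerate}
More precisely, at most $m^4$ linear feasibility problems determine a set $N\subset I$, empty exactly when {\upshape(a)--(c)} hold, with the following properties. For $i\notin N$, every solution as in {\upshape(a)} has $u_i\in L^p(\Omega\times(0,T))$ for all $p<\infty$ and all finite $T\le T_{\max}$. If $N\neq\emptyset$, there is a solution for which this fails for every $i\in N$.
\end{theorem}

The two directions hold in greater generality.

\begin{theorem}[Global existence and boundedness]\label{thm:global}
Under \eqref{A1}--\eqref{A5}, system \eqref{sys} has a unique global strong solution for all bounded nonnegative initial data. If $K=0$ in \eqref{A3}, then $\sup_{t\ge0}\|u(t)\|_{L^\infty(\Omega)}<\infty$.
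\end{theorem}

\begin{theorem}[Blow-up]\label{thm:blowup}
Suppose that a network has a cascade with union $N$, and let $0<\varepsilon\le1/9$. There is $R>1$, depending only on the cascade, the network, $n$ and $\varepsilon$, with the following property. Let $d$ be compatible and satisfy
\[
\max\{d_i/d_l,\ d_l/d_i\}\ge R\qquad\text{whenever } i\not\sim l.
\]
Then for every $x_0\in\Omega$ and all small $T>0$ there are continuous coefficients $0\le k_r\le1$ and positive constant initial data for which $T_{\max}=T$ and, for some $c>0$,
\begin{equation}\label{rate}
u_i(x,t)\ge c\,\big(T-t+|x-x_0|^2\big)^{-\frac1\kappa+\varepsilon}\qquad\text{for all } i\in N.
\end{equation}
\end{theorem}

\begin{remark}[Scope]
\hfill
\begin{itemize}
\item Theorem \ref{thm:blowup} does not restrict the order of the $d_i$. Some separation is needed, since mass controlled systems with close diffusion coefficients are globally well posed \cite{MT}.
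\item The blow-up uses the freedom to choose the coefficients $k_r$ independently of one another. We do not claim that a network violating (IS) blows up with constant coefficients. These may carry extra structure, such as detailed balance; see \cite{AKT} for that problem. What Theorem \ref{thm:main} shows is that no argument based only on the stoichiometry and on upper bounds for the $k_r$ can go beyond (IS).
\item The dependence of $k_r$ on $(x,t)$ can be replaced by a smooth dependence on concentrations, after adding $n+2$ bounded catalysts (Remark \ref{rem:auto}).
\end{itemize}
\end{remark}

The proofs are built from four steps.
\begin{description}
\item[{\normalfont\it Step 1}] By \eqref{A3}, the solution has a majorant $V$ such that $V^{\kappa\sigma}$ has a bounded heat potential for some $\sigma>1$. Here we use the time-integrated variable of \cite{Kan,FMT}, the H\"older estimate of \cite{BDD}, and for $n=1$ an idea from \cite{YKSTZ}.
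\item[{\normalfont\it Step 2}] With $V$ regarded as a coefficient, \eqref{iis} is linear in the current block. The duality estimate of \cite{HMP,Mor} then bounds one block after another.
\item[{\normalfont\it Step 3}] Given a cascade, we produce each species in a shrinking shell $|x-x_0|\approx\sqrt{d_i(T-t)}$. A single self-similar subsolution shows that the species survives its consumption in all the other shells. As in \cite{PS97}, the coefficients are read off from the solution afterwards.
\item[{\normalfont\it Step 4}] Farkas' lemma shows that a triangular scheme which cannot be extended leaves behind a cascade.
\end{description}

\medskip
{\bf Organization.} Section \ref{sec:global} contains Steps 1 and 2, Section \ref{sec:blowup} contains Step 3, and Section \ref{sec:alt} completes the proof of Theorem \ref{thm:main}. Examples follow in Section \ref{sec:appl}.

\medskip
{\bf Notation.}
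\begin{itemize}
\item $Q_{t_0,t_1}=\Omega\times(t_0,t_1)$, and $\|\cdot\|_p$ is the $L^p$ norm on the cylinder under consideration.
\item $e_i$ is the $i$-th unit vector, $\underline d=\min_id_i$ and $\overline d=\max_id_i$.
\item The positive constants $c$ and $C$ may change from line to line.
\end{itemize}

\section{Global existence and uniform bounds}\label{sec:global}

\begin{definition}[Strong solutions]
A strong solution of \eqref{sys} on $(0,T)$ is a function that is bounded on $Q_{0,T'}$ for every $T'<T$ and satisfies Duhamel's formula.
\end{definition}

Such a function lies in $W^{2,1}_p(Q_{t_0,T'})$ for all $t_0>0$ and $p<\infty$. Under \eqref{A1}--\eqref{A2}, the usual contraction argument gives a unique nonnegative strong solution on a maximal interval $(0,T_{\max})$. It depends continuously on the data in $L^\infty$, and it is unbounded if $T_{\max}<\infty$. Since $f_i\ge-Cu_i$ on bounded sets, a solution whose data are bounded away from zero stays so on compact time intervals.

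On a cylinder $Q_{t_0,t_1}$, let $\T_dg$ be the solution of $\partial_tv-d\Delta v=g$, $\dn v=0$, $v(t_0)=0$. We recall two known results.

\begin{lemma}[Heat estimates, \cite{Lam,Dav}]\label{lem:heat}
Let $t_1-t_0\le1$. With constants independent of $t_0$ and $t_1$:
\begin{enumerate}[label=\upshape(\alph*)]
\item $\|\Delta\T_dg\|_p\le C\|g\|_p$ for $1<p<\infty$.
\item The Neumann heat kernel satisfies $0\le\Gamma_d(t,x,x')\le Ct^{-n/2}e^{-c|x-x'|^2/t}$ for $t\le1$. Hence $\|\T_dg\|_p\le C\|g\|_q$ if $1\le q\le p\le\infty$ and $\frac1q-\frac1p<\frac2{n+2}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[H\"older estimate, {\cite[Theorem 4]{BDD}}]\label{lem:holder}
Let $0<a_0\le a(x,t)\le a_1$ and $g\in L^\infty(Q_{t_0,t_1})$. Let $W$ solve $a\,\partial_tW-\Delta W=g$, $\dn W=0$, $W(t_0)=0$, and suppose $\partial_tW\ge0$. Then
\[
|W(x,t)-W(x,t')|\le C\|g\|_\infty|t-t'|^{\eta/2},
\]
where $C,\eta>0$ depend only on $\Omega$, $a_0$, $a_1$ and $t_1-t_0$.
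\end{lemma}

In the next two statements we assume \eqref{A1}--\eqref{A3} and consider a solution bounded away from zero on an interval $[t_0,t_1]\subset(0,T_{\max})$ with $t_1-t_0\le1$. We shift time so that $t_0=0$, and put
\[
H=1+\sum_ih_i(u_i).
\]
Let $E$ be an upper bound for $\|H(0)\|_{L^1(\Omega)}$. Constants may depend on $E$, $\delta$, $p$, $\Omega$, $d$ and the structure conditions, but not otherwise on $u$ or on the interval.

\begin{lemma}[A majorant with bounded potential]\label{lem:V}
There is a function $V>0$ on $Q_{0,1}$ with $\|V(t)\|_{L^1(\Omega)}\le E$ and $1+|u|\le CV$ on $Q_{0,t_1}$, which has the following property. For each $\delta\in(0,1)$ there is a constant $\sigma>1$ such that
\begin{equation}\label{kato}
\T_{d_i}\big(V^{\kappa\sigma}\big)\le C\qquad\text{on } Q_{\delta,1},\quad i\in I,
\end{equation}
where $\T_{d_i}$ is started at time $\delta$.
\end{lemma}

\begin{proof}
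{\bf Step 1.} Let $P=d_1+\sum_id_ih_i(u_i)$. By convexity and \eqref{A3},
\begin{equation}\label{Hineq}
H\ge c(1+|u|),\qquad \Theta:=KH+\Delta P-\partial_tH\ge0 .
\end{equation}
On $Q_{0,t_1}$ set
\[
z=\T_{d_1}(e^{-Kt}\Theta)\ge0,\qquad V=e^{-Kt}H+z,\qquad \Pi=e^{-Kt}P+d_1z.
\]
For $t_1\le t\le1$, continue $V$ by the Neumann heat flow with coefficient $d_1$ and put $\Pi=d_1V$. Then, on $Q_{0,1}$,
\begin{equation}\label{Veq}
\partial_tV=\Delta\Pi,\qquad \dn\Pi=0,\qquad \Pi=MV\quad\text{with}\quad \underline d\le M\le\overline d .
\end{equation}
So the spatial mean $\overline V$ is constant in time and at most $E/|\Omega|$.

For $(x,t)\in Q_{\delta,1}$ let $\mathcal C_\rho=(B_\rho(x)\times(t-\rho^2,t))\cap Q_{\delta,1}$. We claim that, for some $\sigma>1$ and $\eta'>0$,
\begin{equation}\label{morrey}
\iint_{\mathcal C_\rho}V^{\kappa\sigma}\le C\rho^{\,n+\eta'}\qquad\text{for all }\rho>0 .
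\end{equation}
This implies \eqref{kato}. Indeed, $\Gamma_d(t-t',x,x')\le C(|x-x'|+\sqrt{t-t'})^{-n}$, so a dyadic decomposition bounds the potential by $C\sum_{k\ge0}2^{-k\eta'}$.

\medskip
{\bf Step 2. Proof of \eqref{morrey} for $n\ge2$.} Let $W_0$ be the mean zero solution of $\Delta W_0=V(0)-\overline V$, $\dn W_0=0$. Then $\|W_0\|_{L^1(\Omega)}\le CE$. By \eqref{Veq}, the function $W=W_0+\int_0^t\Pi\,dt'$ satisfies $\dn W=0$ and
\[
M^{-1}\partial_tW=V=\Delta W+\overline V .
\]
Since $V\ge0$, we get $\underline d\,\Delta W\le\partial_tW\le\overline d\,(\Delta W+\overline V)$, and by comparison
\[
e^{t\underline d\Delta}W_0\le W(t)\le e^{t\overline d\Delta}W_0+\overline d\,\overline V\,t .
\]
Hence $|W|\le C_0$ on $Q_{\delta/2,1}$. There the function $\widetilde W=(t-\delta/2)(W+C_0)$ is nondecreasing in $t$, vanishes at $t=\delta/2$, and solves
\[
M^{-1}\partial_t\widetilde W-\Delta\widetilde W=(t-\delta/2)\overline V+M^{-1}(W+C_0),
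\]
whose right-hand side is bounded. Testing with $\partial_t\widetilde W$ gives $\|\partial_t\widetilde W\|_2\le C$, and Lemma \ref{lem:holder} applies. Since $V\le C\partial_t\widetilde W$ on $Q_{\delta,1}$, we obtain
\[
\iint_{Q_{\delta,1}}V^2\le C,\qquad \iint_{\mathcal C_\rho}V\le C\rho^{\,n+\eta}.
\]
By H\"older's inequality, $\iint_{\mathcal C_\rho}V^{1+\epsilon}\le C\rho^{(n+\eta)(1-\epsilon)}$ for $0<\epsilon<1$. For small $\epsilon$ this is \eqref{morrey}.

\medskip
{\bf Step 3. Proof of \eqref{morrey} for $n=1$.} We may take $\Omega=(0,l)$. Extend $V$ and $M$ evenly and $2l$-periodically. By \eqref{Veq}, the function $Y(x,t)=\int_0^xV(x',t)\,dx'$ solves
\[
\partial_tY=\partial_x(M\partial_xY)\qquad\text{in }\R\times(0,1),
\]
and it is locally bounded in terms of $E$. By the De Giorgi--Nash theorem \cite{LSU}, $Y$ satisfies a parabolic H\"older estimate with some exponent $\eta>0$ for $t\ge\delta/2$. Caccioppoli's inequality then gives
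\[
\iint_{\mathcal C_\rho}V^2=\iint_{\mathcal C_\rho}|\partial_xY|^2\le C\rho^{\,1+2\eta}.
\]
Gradients of weak solutions of uniformly parabolic equations in divergence form also satisfy a local $L^{2+\epsilon_0}$ estimate for some $\epsilon_0>0$ \cite{GS}. Thus $\iint_{Q_{\delta,1}}V^{2+\epsilon_0}\le C$. Interpolation yields $\iint_{\mathcal C_\rho}V^{2+\epsilon}\le C\rho^{(1+2\eta)(1-\epsilon/\epsilon_0)}$, which is \eqref{morrey} for small $\epsilon$.
\end{proof}

\begin{proposition}[Estimates block by block]\label{prop:Lp}
Let $d$ be compatible, and suppose that a triangular scheme on $Z\subset I$ satisfies \eqref{iis}. Then
\[
\|u_i\|_{L^p(Q_{\delta,t_1})}\le C\qquad\text{for all } i\in Z,\ p<\infty,\ \delta\in(0,t_1).
\]
\end{proposition}

\begin{proof}
We assume the claim for $Z_{j-1}$ and prove it for $Z_j$. Work on $Q_{\delta,t_1}$ and put
\[
g=(1+|u|_{Z_{j-1}})^\mu,\qquad \phi=1+|u|_{Z_j}.
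\]
Every finite $L^p$ norm of $g$ is bounded by hypothesis, and $\|\phi\|_1\le C$ by Lemma \ref{lem:V}.

Let $q=\sigma/(\sigma-1)$ and $p>q$. Choose $q<p_1<p_2<p$ with $\frac q{p_1}-\frac qp<\frac2{n+2}$. Define $\theta\in(0,1)$ by $\frac1{p_2}=\frac\theta p+1-\theta$, and set
\[
\zeta(t)=(t-\delta)^{1/(1-\theta)},\qquad \psi=\zeta^\theta g\,\phi .
\]
Note that $\zeta+\zeta'\le C\zeta^\theta$.

Let $i\in Z_j\setminus Z_{j-1}$. If $l\in\supp a^i$ and $l\not\prec i$, then $d_l=d_i$. Therefore
\[
(\partial_t-d_i\Delta)(\zeta\,a^i\cdot u)=\zeta\,a^i\cdot f+\zeta'a^i\cdot u+\sum_{l\prec i}a^i_l(d_l-d_i)\Delta(\zeta u_l).
\]
By \eqref{iis} and $1+|u|\le CV$, the first two terms on the right add up to at most $C\psi V^\kappa$. Apply $\T_{d_i}$, which preserves order and commutes with the Neumann Laplacian. Since $0\le a^i_iu_i\le a^i\cdot u$, Lemma \ref{lem:heat}(a) gives
\[
\|\zeta u_i\|_p\le C\|\T_{d_i}(\psi V^\kappa)\|_p+C\sum_{l\prec i}\|\zeta u_l\|_p .
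\]
Induction along $\prec$ within the block leads to
\begin{equation}\label{blk}
\|\zeta\phi\|_p\le C+C\max_i\|\T_{d_i}(\psi V^\kappa)\|_p .
\end{equation}
H\"older's inequality with respect to the heat kernel and \eqref{kato} give, pointwise,
\[
\T_{d_i}(\psi V^\kappa)\le\big(\T_{d_i}V^{\kappa\sigma}\big)^{1/\sigma}\big(\T_{d_i}\psi^q\big)^{1/q}\le C\big(\T_{d_i}\psi^q\big)^{1/q}.
\]
By Lemma \ref{lem:heat}(b), the bounds on $g$, and interpolation,
\[
\|\T_{d_i}(\psi V^\kappa)\|_p\le C\|\psi\|_{p_1}\le C\|\zeta^\theta\phi\|_{p_2}\le C\|\zeta\phi\|_p^\theta\|\phi\|_1^{1-\theta}.
\]
So \eqref{blk} becomes $\|\zeta\phi\|_p\le C+C\|\zeta\phi\|_p^\theta$. The norm is finite because $u$ is bounded on $Q_{0,t_1}$, hence $\|\zeta\phi\|_p\le C$. This bounds $\phi$ in $L^p(Q_{2\delta,t_1})$, and $\delta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
In the setting above, Proposition \ref{prop:Lp} holds with $Z=I$. By \eqref{A5},
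\[
(t-\delta)u_i\le C\,\T_{d_i}\big((1+|u|)^\mu\big)\qquad\text{on } Q_{\delta,t_1},
\]
and Lemma \ref{lem:heat}(b) bounds the right-hand side. Undo the time shift. Integrating \eqref{Hineq} shows that we may take $E=e^{Kt_0}\|H(0)\|_{L^1(\Omega)}$. Thus
\begin{equation}\label{smooth}
\|u\|_{L^\infty(Q_{t_0+2\delta,t_1})}\le C\big(\delta,\ e^{Kt_0}\|H(0)\|_{L^1(\Omega)}\big)
\end{equation}
whenever $0<t_0<t_1<T_{\max}$ and $2\delta<t_1-t_0\le1$. This estimate, like that of Proposition \ref{prop:Lp}, extends to all nonnegative data: add $\epsilon$ to the data and let $\epsilon\to0$, using continuous dependence on $[0,t_1]$.

If $T_{\max}$ were finite, we could fix $t_0$ close to $T_{\max}$ and let $t_1\uparrow T_{\max}$ in \eqref{smooth}. The solution would be bounded, a contradiction. If $K=0$, then \eqref{smooth} with $t_1=t_0+1$ and $\delta=1/4$ is independent of $t_0$.
\end{proof}

\section{Finite-time blow-up}\label{sec:blowup}

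We take $x_0=0$ and use the variables
\[
\tau=T-t,\qquad \xi=|x|/\sqrt\tau .
\]
The next lemma is the core of the construction. It says that a species can grow like $\tau^{-w}$ even if each unit of any other species is produced at the cost of $\Lambda$ units of it.

\begin{lemma}[Separated shells]\label{lem:shell}
Let $0<w<1/\kappa$ and $\Lambda\ge1$. There are constants $\alpha\in(0,2)$, $\beta\in(0,1)$, $\gamma>0$, $R>1$, a nonnegative $g\in C_c^\infty(0,\infty)$, and a positive $\varphi\in C^\infty(0,\infty)$ with
\begin{equation}\label{phi}
\varphi(\xi)=1+\xi^\alpha\quad(\xi\le1),\qquad \varphi(\xi)=\xi^{-2w}+\xi^{-2w-2\beta}\quad(\xi\ge2),
\end{equation}
for which the following holds. Let $\mathcal D\subset(0,\infty)$ be a finite set whose distinct elements differ by a factor of at least $R$. For $d\in\mathcal D$ put
\[
U_d=d^{-\gamma/2}\tau^{-w}\varphi\big(\xi/\sqrt d\big),\qquad G_d=d^{-\gamma/2}\tau^{-w-1}g\big(\xi/\sqrt d\big).
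\]
Then, for $x\ne0$ and $t<T$,
\begin{equation}\label{gap}
G_d-\Lambda\sum_{d'\in\mathcal D\setminus\{d\}}G_{d'}-(\partial_t-d\Delta)U_d=\tau^{-w-1}\omega_d(\xi),
\end{equation}
where $\omega_d$ is continuous and strictly positive on $(0,\infty)$.
\end{lemma}

\begin{proof}
The assumption $w<1/\kappa$ means that $2w<2-\max\{0,2-n\}$. So we can choose
\[
\alpha>\max\{0,2-n\},\qquad \beta>0,\qquad 2w+2\beta<\gamma<2-\alpha .
\]
In particular $\alpha<2$ and $\beta<1$. Take any positive smooth $\varphi$ satisfying \eqref{phi}. A direct computation gives
\[
(\partial_t-d\Delta)U_d=d^{-\gamma/2}\tau^{-w-1}h\big(\xi/\sqrt d\big),\qquad h=w\varphi+\frac\xi2\varphi'-\varphi''-\frac{n-1}\xi\varphi' .
\]
By \eqref{phi},
\begin{align*}
h(\xi)&=-\alpha(\alpha+n-2)\,\xi^{\alpha-2}+O(1)&&\text{as }\xi\to0,\\
h(\xi)&=-\beta\,\xi^{-2w-2\beta}+O(\xi^{-2w-2})&&\text{as }\xi\to\infty .
\end{align*}
Our choice of $\gamma$ therefore ensures that
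\begin{equation}\label{both}
\xi^\gamma h(\xi)\to-\infty\qquad\text{both as }\xi\to0\text{ and as }\xi\to\infty .
\end{equation}
Hence there is a nonnegative $g\in C_c^\infty(0,\infty)$ with $g>h$ everywhere. Let $\supp g\subset[1/A,A]$ and $B=\max\xi^\gamma g(\xi)$. By \eqref{both}, we can fix $R>A^4$ such that
\begin{equation}\label{far}
\xi^\gamma h(\xi)<-\Lambda B\qquad\text{if }\ \xi\le A/\sqrt R\ \text{ or }\ \xi\ge\sqrt R/A .
\end{equation}

The left-hand side of \eqref{gap} is $\tau^{-w-1}$ times a continuous function $\omega_d(\xi)$. The function $G_{d'}$ is supported in the shell $\sqrt{d'}/A\le\xi\le A\sqrt{d'}$. These shells are pairwise disjoint, and
\[
G_{d'}\le B\,\tau^{-w-1}\xi^{-\gamma}.
\]
Outside the shells with $d'\ne d$, we have $\omega_d>0$ because $g>h$. Inside such a shell, $\xi/\sqrt d$ lies in the range \eqref{far}, so
\[
-(\partial_t-d\Delta)U_d>\Lambda B\,\tau^{-w-1}\xi^{-\gamma}\ge\Lambda G_{d'} .
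\]
Thus $\omega_d>0$ there too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
{\bf Step 1. The exponents.} For $1\le\ell\le L$ set
\[
\varepsilon_\ell=4^{\ell-L}\varepsilon,\qquad w_\ell=\frac1\kappa-\varepsilon_\ell ,
\]
so that $1/\kappa>w_1>\dots>w_L=1/\kappa-\varepsilon>0$. Every $\ell$-fast reaction satisfies
\begin{equation}\label{speed}
\sum_{\ell'=1}^Lw_{\ell'}\,|y_r|_{N_{\ell'}}>1+w_\ell .
\end{equation}
Indeed, if $|y_r|_N\ge\kappa+2$, the sum is at least $(\kappa+2)(\frac1\kappa-\frac19)>1+\frac1\kappa$. If $|y_r|_{N_{<\ell}}\ge\kappa+1$, it is at least $(\kappa+1)(\frac1\kappa-\frac{\varepsilon_\ell}4)>1+\frac1\kappa-\varepsilon_\ell$.

Let $\Lambda\ge1$ bound the moduli of all entries of the vectors $F$ in \eqref{casc}. Apply Lemma \ref{lem:shell} to each $w_\ell$, and let $R$ be the largest of the resulting constants. If $d$ is as in the theorem, the equivalence classes correspond one to one to the elements of $\mathcal D=\{d_i:i\in I\}$. Let $U_{\ell,d}$ and $G_{\ell,d}$, $d\in\mathcal D$, be the functions of the lemma with $w=w_\ell$. Write
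\[
F^{\ell,d}=\sum_r\lambda_r^{\ell,d}\nu_r,\qquad \lambda_r^{\ell,d}\ge0,
\]
for the vector in \eqref{casc} belonging to the level $\ell$ and the class with coefficient $d$. Here $\lambda_r^{\ell,d}=0$ unless $r$ is $\ell$-fast, and we take all $\lambda_r^{\ell,d}=0$ if the class does not meet $N_\ell$.

\medskip
{\bf Step 2. The solution.} All the $G_{\ell,d}$ are supported in a set
\[
\Sigma=\{1/A\le\xi\le A\}
\]
with $A$ independent of $T$. For small $T$, this set stays away from $\partial\Omega$. Let $u$ be the smooth solution, for $0\le t<T$, of the \emph{linear} problem
\begin{equation}\label{lin}
\partial_tu_i-d_i\Delta u_i=\sum_{\ell,d}F^{\ell,d}_i\,G_{\ell,d},\qquad \dn u_i=0,\qquad u_i(\cdot,0)=M_0 .
\end{equation}
We claim that, for small $T$ and a large constant $M_0$,
\begin{equation}\label{lower}
u_i\ge1\quad(i\notin N),\qquad u_i\ge1+U_{\ell,d_i}\quad(i\in N_\ell).
\end{equation}
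For $i\notin N$, the source in \eqref{lin} is nonnegative by \eqref{casc}, so $M_0\ge1$ suffices.

Let $i\in N_\ell$ and $U=U_{\ell,d_i}$. By \eqref{casc}, the levels $\ell'<\ell$ contribute nonnegative terms to \eqref{lin}. Hence the source is at least
\[
G_{\ell,d_i}-\Lambda\sum_{d\ne d_i}G_{\ell,d}-\Lambda\sum_{\ell'>\ell}\sum_dG_{\ell',d}.
\]
The last sum is absent if $\ell=L$. Otherwise it is supported in $\Sigma$ and at most $C\tau^{-w_{\ell+1}-1}$. On $\Sigma$ the right-hand side of \eqref{gap} is at least $c\tau^{-w_\ell-1}$, and $w_\ell>w_{\ell+1}$. So, for small $T$,
\[
(\partial_t-d_i\Delta)(u_i-U)\ge0\qquad\text{for } x\ne0 .
\]
By \eqref{phi}, $\nabla U$ is bounded on $\partial\Omega\times[0,T)$. Take $\chi\in C^\infty(\overline\Omega)$ with $\dn\chi=1$. Choose $C_1$ and then $C_2$ so large that
\[
v=u_i-U+C_1\chi+C_2t
\]
satisfies $\dn v>0$ on the boundary and $(\partial_t-d_i\Delta)v>0$ for $x\ne0$. The function $v(\cdot,t)$ has no local minimum at $x=0$: near that point it is a smooth function minus a positive multiple of $|x|^\alpha$, with $\alpha<2$. Therefore, for each $T'<T$, the minimum of $v$ over $\overline\Omega\times[0,T']$ is attained at $t=0$. This gives $u_i\ge U+M_0-C_3$ with $C_3$ independent of $M_0$, and \eqref{lower} follows.

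\medskip
{\bf Step 3. The coefficients.} For $t<T$ define the smooth nonnegative functions
\[
k_r=u^{-y_r}\sum_{\ell,d}\lambda_r^{\ell,d}\,G_{\ell,d}.
\]
Then \eqref{lin} is exactly \eqref{sys} with the nonlinearity \eqref{net}. The $k_r$ vanish outside $\Sigma$. On $\Sigma$ we have $G_{\ell,d}\le C\tau^{-w_\ell-1}$, while \eqref{lower} gives $u_i\ge c\tau^{-w_{\ell'}}$ for $i\in N_{\ell'}$ and $u_i\ge1$ for $i\notin N$. By \eqref{speed}, it follows that
\[
0\le k_r\le C\tau^{\eta}\qquad\text{for some }\eta>0 .
\]
So the $k_r$, extended by zero for $t\ge T$, are continuous and bounded. Multiplying $u$ by a constant $s$ multiplies $k_r$ by $s^{1-|y_r|}$, and fast reactions have $|y_r|\ge2$. Taking $s$ large gives $k_r\le1$.

Finally, $U_{\ell,d}\ge c(\tau+|x|^2)^{-w_\ell}$ by \eqref{phi}. Hence \eqref{lower} implies \eqref{rate}, and by uniqueness $T_{\max}=T$.
\end{proof}

\begin{remark}[Autonomous kinetics]\label{rem:auto}
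Adjoin species $c_0,\dots,c_{n+1}$ with unit diffusion coefficient. Let $c_0$ decay linearly, so that $c_0=e^{-t}$, and let the others be inert. Give the inert species smooth positive data, constant near $\partial\Omega$, such that $c_j(x,0)=1+x_j$ near $0$ for $1\le j\le n$, and such that $c_{n+1}(\cdot,0)$ attains its maximum only at $0$.

For small $T$, a superlevel set of $c_{n+1}$ contains a neighbourhood of the supports of the $k_r$, and $(c_0,\dots,c_n)$ are coordinates on it. Thus $k_r=\hat k_r(c)$, where $\hat k_r$ is bounded, and smooth on $\{c_0>e^{-T}\}$. On the support of $k_r$, the quantity $(c_0-e^{-T})|u|^{1/w_1}$ is bounded below by a positive constant. Multiplying $\hat k_r$ by a smooth cutoff of this quantity gives a bounded smooth function of $(c,u)$ that equals $k_r$ along the solution. The blow-up therefore also occurs in an autonomous system in which the new species act on the old ones only as catalysts.
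\end{remark}

\section{Schemes and cascades}\label{sec:alt}

We use Farkas' lemma in the following form. Let $S\subset I$ and $i\in S$, and consider a finite family of vectors $\nu_r$. Exactly one of the following holds:
\begin{enumerate}[label=(F\arabic*),ref=F\arabic*]
\item\label{F1} there is $a\in[0,\infty)^m$ with $\supp a\subset S$, $a_i=1$ and $a\cdot\nu_r\le0$ for all $r$;
\item\label{F2} some nonnegative combination $F$ of the $\nu_r$ has $F_i\ge1$ and $F_l\ge0$ for all $l\in S$.
\end{enumerate}

\begin{proposition}[The alternative]\label{prop:alt}
For any network there is a set $Z\subset I$ with a triangular scheme satisfying \eqref{IS}, such that $N=I\setminus Z$ is either empty or the union of a cascade. It is found by solving at most $m^4$ problems of type \eqref{F1}.
\end{proposition}

\begin{proof}
Start with $Z=\emptyset$. Suppose that we have a scheme on $Z\ne I$ satisfying \eqref{IS}, and put $N=I\setminus Z$. We show that either the scheme can be extended by a block, or $N$ is the union of a cascade.

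Assume that $N_1,\dots,N_{\ell-1}\subset N$ have been defined, beginning with $\ell=1$, and that $Y=N\setminus N_{<\ell}$ is nonempty. The notion of an $\ell$-fast reaction depends only on $N$ and $N_{<\ell}$, so it is already defined. We build a list $B\subset Y$, initially empty. An element $i\in Y\setminus B$ is appended to the list if \eqref{F1} holds for the $\ell$-fast reactions and the set
\[
S_i=Z\cup B\cup\{l\in Y:\ l\sim i\}.
\]
In that case we call the corresponding vector $a^i$. We continue until nothing more can be appended.

\emph{Case 1: $B=Y$.} Order $Y$ as listed and place it after $Z$. With the vectors $a^i$, this gives a triangular scheme on $Z\cup Y$ whose last block is $Y$. Since
\[
I\setminus Z=N,\qquad I\setminus(Z\cup Y)=N_{<\ell},
\]
the reactions that \eqref{IS} constrains for this block are exactly the $\ell$-fast ones. So the scheme has been extended. We discard $N_1,\dots,N_{\ell-1}$ and start again with $Z\cup Y$.

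\emph{Case 2: $B\ne Y$.} Put $N_\ell=Y\setminus B$. For each $i\in N_\ell$, alternative \eqref{F2} provides a vector $F^i$. For a class $D$ meeting $N_\ell$, let $F=\sum_{i\in N_\ell\cap D}F^i$. Every summand is nonnegative on $Z\cup B\cup(Y\cap D)$. Hence $F\ge1$ on $N_\ell\cap D$, and $F\ge0$ on $Z\cup B=I\setminus N_{\le\ell}$. This is \eqref{casc}. If $N_{\le\ell}=N$, we have a cascade and stop. Otherwise we pass to $\ell+1$.

Each list takes at most $m^2$ tests of \eqref{F1}. At most $m$ lists are built before $Z$ grows or the procedure stops, and at most $m$ sets $Z\neq I$ occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first note that \eqref{IS} implies \eqref{iis} for all admissible coefficients. If $i\in Z_j\setminus Z_{j-1}$ and $a^i\cdot\nu_r>0$, then $u^{y_r}$ has at most $\kappa+1$ factors from outside $Z_{j-1}$, and at most $\kappa$ of these come from outside $Z_j$. Hence
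\[
u^{y_r}\le(1+|u|_{Z_{j-1}})^{|y_r|}(1+|u|_{Z_j})(1+|u|)^\kappa .
\]
So (b) implies (a) by Theorem \ref{thm:global}. Theorem \ref{thm:blowup} shows that (a) implies (c), and Proposition \ref{prop:alt} shows that (c) implies (b).

Let $Z$ and $N$ be given by Proposition \ref{prop:alt}. For $i\in Z$, Proposition \ref{prop:Lp} bounds $u_i$ in $L^p$ up to any finite $T\le T_{\max}$, because its constant does not depend on $t_1$. If $N\ne\emptyset$, Theorem \ref{thm:blowup} provides a solution satisfying \eqref{rate}. For large $p$, no $u_i$ with $i\in N$ then belongs to $L^p(Q_{0,T})$. In particular, $N$ is empty exactly when (a) holds.
\end{proof}

\section{Applications}\label{sec:appl}

We call a network \emph{safe} if it has property (a) of Theorem \ref{thm:main}. Each network below has a vector $b\in(0,\infty)^m$ with $b\cdot\nu_r\le0$ for all $r$. So whenever it is safe, its solutions are also bounded uniformly in time.

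\begin{example}[One reversible reaction]
Consider $y\rightleftarrows y'$, where $\nu=y'-y$ has entries of both signs. Let $S=\supp\nu$, so that pure catalysts are not counted. \emph{The network is safe if and only if}
\[
\min\{|y|_S,|y'|_S\}\le\kappa+1,\qquad\text{\emph{or}}\qquad i\sim l\ \text{ \emph{for some} } i,l \text{ \emph{with} } \nu_i>0>\nu_l .
\]
To see this, let the species outside $S$, if there are any, form a first block with $a^i=e_i$, and let $S$ be the last block. For $\nu_i>0>\nu_l$, the vector $a^{il}=|\nu_l|e_i+\nu_ie_l$ is orthogonal to $\nu$.
\begin{itemize}
\item If $|y|_S\le\kappa+1$, only the backward reaction is constrained by \eqref{IS}. List the species with $\nu_i>0$ first, with $a^i=e_i$, and use vectors $a^{il}$ for the rest. The case $|y'|_S\le\kappa+1$ is symmetric.
\item If $i\sim l$ and $\nu_i>0>\nu_l$, list $i$ and $l$ first, both with the vector $a^{il}$. Pair every other species with $i$ or $l$ in the same way.
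\item Otherwise both reactions are $1$-fast for $N_1=S$, and $\nu$ has a constant sign on the part of $S$ in each class. Multiples of $\pm\nu$ then give a cascade.
\end{itemize}
In particular, for $n\ge2$ and unrestricted diffusion coefficients, the reaction $pS_1+qS_2\rightleftarrows\ell S_3$ studied in \cite{MT} is safe exactly when $\min\{p+q,\ell\}\le2$.
\end{example}

\begin{example}[Blow-up that needs three diffusion rates]
Consider
\[
2S_2+2S_3\to S_1,\qquad 2S_1+2S_3\to S_2,\qquad 2S_1+2S_2\to S_3 .
\]
Each reaction destroys three of its four molecules, and $f_i+f_l\le0$ for every pair $i\ne l$. If two diffusion coefficients coincide, say $1\sim2$, then $a^1=a^2=e_1+e_2$ and $a^3=e_1+e_3$ verify (IS). If $\sim$ is equality, then $N_1=I$ is a cascade, with the three reaction vectors as the vectors $F$. So solutions are global as soon as two of the $d_i$ agree. Yet blow-up is possible in every dimension when all three are far apart.
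\end{example}

\begin{example}[A regulated conversion]
Let $\sim$ be equality, let $h,k\ge1$ be integers, and consider
\[
S_1+hS_3\rightleftarrows S_2+hS_3,\qquad kS_1\rightleftarrows S_3 .
\]
The catalyst $S_3$ is assembled from the substrate $S_1$, and $b=(1,1,k)$ is conserved. \emph{The network is safe if and only if $\min\{h,k\}\le\kappa$.}
\begin{itemize}
\item If $h\le\kappa$, one block suffices, with $a^1=e_1$, $a^2=e_2$ and $a^3=e_1+ke_3$.
\item If $k\le\kappa$, take the blocks $\{3\}$ and $\{1,2\}$, with $a^i=e_i$. The best one-block intermediate sums have order $h+1$, which may be arbitrarily large, so the iteration in \eqref{A4} is essential here.
\item If $h,k\ge\kappa+1$, then $N_1=\{1,2\}$, $N_2=\{3\}$ is a cascade. The two conversions are $1$-fast, and $kS_1\to S_3$ is $2$-fast.
\end{itemize}
For $n\ge2$, a monomeric catalyst is thus harmless for every $h$, whereas a dimeric one allows blow-up as soon as $h\ge2$.
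\end{example}

\begin{thebibliography}{99}

\bibitem{AKT} A. Agresti, M. Kniely, B.Q. Tang, \emph{Global classical solutions by transport noise for reaction-diffusion systems with entropy dissipation}, arXiv:2608.13332.

\bibitem{BDD} H. Bouton, L. Desvillettes, H. Dietert, \emph{Global strong solutions for the triangular Shigesada--Kawasaki--Teramoto cross-diffusion system in three dimensions and parabolic regularisation for increasing functions}, arXiv:2503.08186.

\bibitem{CGV} M.C. Caputo, T. Goudon, A. Vasseur, \emph{Solutions of the 4-species quadratic reaction-diffusion system are bounded and $C^\infty$-smooth, in any space dimension}, Anal. PDE 12 (2019), 1773--1804.

\bibitem{Dav} E.B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{FMT} K. Fellner, J. Morgan, B.Q. Tang, \emph{Global classical solutions to quadratic systems with mass control in arbitrary dimensions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020), 281--307.

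\bibitem{GS} M. Giaquinta, M. Struwe, \emph{On the partial regularity of weak solutions of nonlinear parabolic systems}, Math. Z. 179 (1982), 437--451.

\bibitem{HMP} S.L. Hollis, R.H. Martin, M. Pierre, \emph{Global existence and boundedness in reaction-diffusion systems}, SIAM J. Math. Anal. 18 (1987), 744--761.

\bibitem{Kan} Ya.I. Kanel', \emph{Solvability in the large of a system of reaction-diffusion equations with the balance condition}, Differential Equations 26 (1990), 331--339.

\bibitem{LSU} O.A. Lady\v zenskaja, V.A. Solonnikov, N.N. Ural'ceva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical Society, 1968.

\bibitem{Lam} D. Lamberton, \emph{\'Equations d'\'evolution lin\'eaires associ\'ees \`a des semi-groupes de contractions dans les espaces $L^p$}, J. Funct. Anal. 72 (1987), 252--262.

\bibitem{Mor} J. Morgan, \emph{Global existence for semilinear parabolic systems}, SIAM J. Math. Anal. 20 (1989), 1128--1144.

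\bibitem{MT} J. Morgan, B.Q. Tang, \emph{Boundedness for reaction-diffusion systems with Lyapunov functions and intermediate sum conditions}, Nonlinearity 33 (2020), 3105--3133.

\bibitem{Pie} M. Pierre, \emph{Global existence in reaction-diffusion systems with control of mass: a survey}, Milan J. Math. 78 (2010), 417--455.

\bibitem{PS97} M. Pierre, D. Schmitt, \emph{Blowup in reaction-diffusion systems with dissipation of mass}, SIAM J. Math. Anal. 28 (1997), 259--269.

\bibitem{PS23} M. Pierre, D. Schmitt, \emph{Examples of finite time blow up in mass dissipative reaction-diffusion systems with superquadratic growth}, Discrete Contin. Dyn. Syst. 43 (2023), 1686--1701.

\bibitem{Sou} Ph. Souplet, \emph{Global existence for reaction-diffusion systems with dissipation of mass and quadratic growth}, J. Evol. Equ. 18 (2018), 1713--1720.

\bibitem{STY} C. Sun, B.Q. Tang, J. Yang, \emph{Analysis of mass controlled reaction-diffusion systems with nonlinearities having critical growth rates}, J. Evol. Equ. 23 (2023).

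\bibitem{YKSTZ} J. Yang, A. Kostianko, C. Sun, B.Q. Tang, S. Zelik, \emph{Non-concentration phenomenon for one dimensional reaction-diffusion systems with mass dissipation}, arXiv:2205.02498.

\end{thebibliography}

\end{document}
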